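# Linear coupling to reservoirs: An entropy sum rule and rigorous error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klein *et al.* [arXiv:2009.13414] describe an open fluid by a Liouville-type hierarchy in which several reservoirs act as a linear sum. They derive it from closure hypotheses and test it on Lennard-Jones liquids in a few thermal gradients. We drop the hypotheses and bound the error of a linear, additive closure calibrated in equilibrium. For Hamiltonian dynamics, its relative-entropy error, integrated over the position of the open boundary, equals the entropy production of the open system. At any density, any reservoir temperatures and any time, the error in mean forces and crossing rates, averaged over a buffer of width $\ell$, is at most $C(\sqrt{\Sigma_t/\ell}+\Sigma_t/\ell)$. Here $\Sigma_t$ is the total entropy produced. For a system of width $L$ we prove $\Sigma_t\lesssim t^2/L$ up to times of order $L^{3/4}$. We also give bounds for steady states and quantify the gain from a nonlinear closure with memory.

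## I. Introduction

A model of an open molecular system replaces the surroundings by a few boundary terms. With several reservoirs, the usual practice is to calibrate each term in equilibrium and add the results. The accuracy of this step decides how far such models can be trusted out of equilibrium.

In the model of Bergmann and Lebowitz [1], additivity is part of the definition. Delle Site and Klein [2] instead obtained a hierarchy of equations by integrating out the exterior of a large closed system, the "Universe". Klein, Ebrahimi Viand, Höfling and Delle Site [3] extended it to several reservoirs. They found a linear sum of actions, assuming that the statistics of the outer particles does not respond to the system. They supported this by comparing adaptive resolution simulations (AdResS) [4] with atomistic ones, and left nonlinear and memory effects open. Later work added thermostats [5] and related the hierarchy to master equations [6] and to the coupling force of AdResS [7]. These derivations still prescribe the reservoir statistics, and we know of no estimate of the resulting error.

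In this paper we prove such an estimate for the Lennard-Jones (LJ) fluid, without assuming weak coupling, low density, ergodicity or decay of correlations. The key step is to move the open boundary through the reservoir. The rate at which relative entropy is uncovered in this way is exactly the closure error.

Several tools are borrowed. Entropy production was written as a relative entropy in Ref. [8], and at strong coupling in Ref. [9]. The likelihood formula for point processes is due to Jacod [10]. Our local energy bounds are superstability estimates in the manner of Dobrushin and Ruelle [11]. The growth estimate combines Yau's relative entropy method [12] with a stopping argument based on a work identity of Crooks type [13]. What is new is the identification of the closure error with the spatial density of entropy production, and the bounds that follow.

## II. Mathematical models of an open system

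### A. Model with prescribed reservoir statistics

Let $f_n$ be the density for finding $n$ particles in the open system. The hierarchy of Ref. [3] has the form

$$\partial_t f_n+\{f_n,H_n\}=\sum_{r=1}^m(\Psi_{n,r}+\Phi_{n,r}).\tag{1}$$

The term $\Psi_{n,r}$ contains the mean force of reservoir $r$, and $\Phi_{n,r}$ describes particle exchange. Both are computed from prescribed one- and two-particle distributions.

### B. The Universe

We set the particle mass and $k_B$ to one. The Universe $U$ is a periodic box of length $L_U$ with a fixed square cross-section of side $w>2r_c$. The Hamiltonian $H$ has the pair potential $V(q)=v(|q|)$, where $v\in C^2(0,\infty)$ vanishes for $r\ge r_c$ and

$$v(r)\ge c_0r^{-12}-C_0,\qquad |v(r)|+r|v'(r)|\le C_0r^{-12}\qquad(0<r<r_c).\tag{2}$$

The truncated LJ potential of Ref. [3] satisfies these conditions.

The reservoirs $\mathrm{Res}_1,\dots,\mathrm{Res}_m$ are open slabs perpendicular to the long axis, more than $2r_c$ apart. Their complement is $\Omega$. The mirrored setup of Ref. [3] is the case $m=2$.

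Densities refer to the measure $d\omega=\sum_N d^Nq\,d^Np/N!$ on configurations. The reference state is the local Gibbs state

$$\pi\propto e^{-B},\qquad B=\sum_i[\beta(q_i)e_i-\alpha(q_i)],\qquad e_i=\tfrac12|p_i|^2+\tfrac12\sum_{j\ne i}V(q_i-q_j).\tag{3}$$

The profiles are $C^1$ functions of the long coordinate $q^1$, with $0<\beta_-\le\beta\le\beta_+$ and $|\alpha|\le\alpha_+$. Within distance $r_c$ of $\mathrm{Res}_r$ they equal $\beta_r=1/T_r$ and $\alpha_r=\mu_r/T_r$. All constants $c,C>0$ depend only on $v,w,m,\beta_\pm,\alpha_+$.

We consider three dynamics for the state $P_t$ of the Universe:

- **(H)** Hamiltonian dynamics.
- **(A)** Hamiltonian dynamics with Andersen thermostats, as in the reference simulations of Ref. [3]. Each particle in $\mathrm{Res}_r$ has its momentum redrawn at rate $\nu$ from the Maxwellian $M_r$ at $T_r$.
- **(R)** Hamiltonian dynamics in which, at rate $\gamma$, the contents of the reservoirs are redrawn from $\pi$ given the configuration in $\Omega$. This is a classical analogue of refreshed baths [14].

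Relative entropy is written $D(\cdot\|\cdot)$. All initial states satisfy $D(P_0\|\pi)<\infty$.

### C. Marginalization without closure

Let $d(q)=\operatorname{dist}(q,\Omega)$ be the depth of a point. We place the open boundary at depth $x$, so that the open system is $\Omega_x=\{d\le x\}$. Its boundary has outer normal $\vec n$, and $\partial_r\Omega_x$ is the part in $\mathrm{Res}_r$.

For a state $P$ and a configuration $X$ in $\Omega_x$, set $f^x(X)=\int P(X\cup Y)\,dY$, where $Y$ lies outside $\Omega_x$. Thus $f_n=f^x/n!$. We define $\pi^x$ in the same way. For $y=(q,p)$ with $q\in\partial\Omega_x$, put

$$\lambda(y|X)=f^x(X\cup y)/f^x(X).\tag{4}$$

Let $\vec F_{i,r}(X)$ be the mean force of the outer particles of reservoir $r$ on particle $i$, conditional on $X$.

Appendix B shows that for almost every $x$ and every test function $\phi(X)$,

$$\frac{d}{dt}\langle\phi\rangle=\big\langle\{\phi,H_n\}+\mathcal T\phi\big\rangle+\sum_r\langle I_r\phi\rangle,\tag{5}$$

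$$I_r\phi=\sum_i\vec F_{i,r}\cdot\nabla_{p_i}\phi-\int_{\partial_r\Omega_x}\!\int(p\cdot\vec n)\,\lambda(y|X)\,[\phi(X\cup y)-\phi(X)]\,dp\,dS.\tag{6}$$

Here $\mathcal T$ is the action of the thermostat inside $\Omega_x$. It is linear and needs no closure. All feedback, memory and cross-talk between reservoirs is contained in $\lambda$ and $\vec F_{i,r}$.

### D. The linear closure calibrated in equilibrium

Let $Z_r(X)$ be the grand partition function of $\mathrm{Res}_r\setminus\Omega_x$ at $(T_r,\mu_r)$ in the field of $X$. Then $A_r=-T_r\log Z_r$ is the potential of mean force. Under $\pi$ the outer regions are independent given $X$, and the two boundary quantities become

$$\vec F^\circ_{i,r}=-\nabla_{q_i}A_r,\qquad
\lambda_r^\circ(y|X)=e^{-\beta_r[\frac12|p|^2-\mu_r+\sum_iV(q-q_i)]}\,\frac{Z_r(X\cup y)}{Z_r(X)}.\tag{7}$$

They depend only on $(T_r,\mu_r)$ and on the positions within $r_c$ of $\partial_r\Omega_x$. We write $\lambda^\circ$ for $\lambda_r^\circ$ on $\partial_r\Omega_x$.

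Use (7) for the force and for incoming particles. Apart from the thermostat, Eq. (5) then takes the form (1), with

$$\Psi_{n,r}=\sum_i\nabla_{q_i}A_r\cdot\nabla_{p_i}f_n,\qquad
\Phi_{n,r}=\int_{\partial_r\Omega_x}\!\int_{p\cdot\vec n>0}(p\cdot\vec n)\big[(n+1)f_{n+1}-\lambda_r^\circ f_n\big]\,dp\,dS,\tag{8}$$

and the inflow condition $(n+1)f_{n+1}=\lambda_r^\circ f_n$. This model is linear, Markovian and additive.

The dependence on $X$ cannot be dropped, even in equilibrium, because $\lambda_r^\circ\to0$ as $q$ approaches an inner particle. Ref. [2] already noted that a state-independent inflow preserves equilibrium only up to surface terms. The closure (7) is exact in equilibrium by construction.

## III. The error of the linear combination of reservoirs

We measure the error at depth $x$ in two ways:

$$\mathcal E(x)=\Big\langle\int_{\partial\Omega_x}\!\int\Big(\lambda\log\frac{\lambda}{\lambda^\circ}-\lambda+\lambda^\circ\Big)dp\,dS\Big\rangle\ \ge 0,\tag{9}$$

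$$\mathcal R(x)=\Big\langle\sum_{i,r}|\vec F_{i,r}-\vec F^\circ_{i,r}|+\int_{\partial\Omega_x}\!\int|p\cdot\vec n|\,|\lambda-\lambda^\circ|\,dp\,dS\Big\rangle.\tag{10}$$

By (6), the exact marginals solve the linear model in weak form up to a residual of at most $2\mathcal R(x)$, for all test functions with $|\phi|\le1$ and $|\nabla_{p_i}\phi|\le1$.

**Theorem 1 (sum rule).** *If $D(P\|\pi)<\infty$ and $0\le a<b$, then*

$$\int_a^b\mathcal E(x)\,dx=D(f^b\|\pi^b)-D(f^a\|\pi^a).\tag{11}$$

*In particular, $\int_0^\infty\mathcal E\,dx=D(P\|\pi)-D(f^0\|\pi^0)$.*

The right side of (11) is the relative entropy of the layers between depths $a$ and $b$, conditional on the inside. Under $\pi$, the layers of different reservoirs are conditionally independent. Hence (11) also bounds the conditional mutual information between them, which Ref. [3] assumes to vanish.

Let $\ell\ge1$, let every reservoir be wider than $2\ell$, and write $\overline{\mathcal R}=\ell^{-1}\int_0^\ell\mathcal R\,dx$.

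**Theorem 2 (residual).** *For every state $P$, with $\epsilon=D(P\|\pi)/\ell$,*

$$\overline{\mathcal R}\le C(\sqrt\epsilon+\epsilon).\tag{12}$$

No moment assumption on $P$ is needed, although the LJ force is too singular to have exponential moments.

The square root is optimal. Start from $\pi$ and add $u\vec n$ to the momentum of each particle with depth in $(0,\ell)$. Let $\varrho\ell$ be the mean number of these particles. Then $\epsilon\le\beta_+u^2\varrho/2$, while the net flux alone gives $\overline{\mathcal R}\ge u\varrho\ge\sqrt{2\varrho\epsilon/\beta_+}$.

## IV. Range of validity of the linear approximation

### A. Arbitrary times

Let $\dot B=\{B,H\}$. The entropy produced up to time $t$ is

$$\Sigma_t=\Big\langle\int_0^t\dot B\,ds\Big\rangle=\langle B\rangle_t-\langle B\rangle_0-\sum_r\frac{Q_r}{T_r}.\tag{13}$$

Here $Q_r$ is the mean energy supplied by the thermostat in reservoir $r$, less $\mu_r$ times the mean number of particles supplied. Thus $\Sigma_t$ is obtained from the energy and density profiles and the heat supplied.

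With $\rho(q|X)=\int\lambda\,dp$, the velocity part of the closure error is

$$\mathcal E^{\rm vel}(x)=\sum_r\Big\langle\int_{\partial_r\Omega_x}\!\int\lambda\log\frac{\lambda}{\rho M_r}\,dp\,dS\Big\rangle .$$

**Theorem 3 (entropy balance).** *For all $t\ge0$,*

$$D(P_t\|\pi)+\int_0^t\Theta(P_s)\,ds\le D(P_0\|\pi)+\Sigma_t .\tag{14}$$

*For (H), $\Theta=0$ and equality holds. For (A), $\Theta=\nu\int_0^\infty\mathcal E^{\rm vel}dx$. For (R), $\Theta=\gamma\int_0^\infty\mathcal E\,dx$.*

Take $P_0=\pi$. For Hamiltonian dynamics, Theorems 1 and 3 give

$$\int_0^\infty\mathcal E(x,t)\,dx=\Sigma_t-D(f_t^0\|\pi^0).\tag{15}$$

The right side is the strong-coupling entropy production of the open system [9]. For all three dynamics and all times, Theorems 2 and 3 give our main estimate,

$$\boxed{\ \overline{\mathcal R}(t)\le C\big(\sqrt{\Sigma_t/\ell}+\Sigma_t/\ell\big).\ }\tag{16}$$

If $\pi$ is conditioned on a fixed particle number $N$, one adds $-\log\pi(N)$ to $\Sigma_t$.

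The linear model is therefore accurate whenever the entropy produced per unit buffer width is small. The temperature difference itself may be large.

### B. An unconditional range of times

Let $L\ge1$ be the total width of $\Omega$, and let $g=\sup(|\beta'|+|\alpha'|)$.

**Theorem 4.** *Let $P_0=\pi$, with dynamics (A) or with (H), where $\nu=0$. If $gt\le cL^{-1/4}$, then*

$$\Sigma_t\le CLg^2t^2+CL_U(1+\nu t)\,e^{-\sqrt L/2}.\tag{17}$$

Suppose a fixed difference of reservoir states is spread over the system, so that $g=\delta/L$. Let $L_U$ and $\nu$ grow at most polynomially in $L$. Then, up to a stretched-exponentially small term,

$$\overline{\mathcal R}(t)\le C\Big(\frac{\delta t}{\sqrt{L\ell}}+\frac{\delta^2t^2}{L\ell}\Big)\qquad\text{for }t\le cL^{3/4}/\delta .$$

For example, $\ell=L^{2/3}$ gives $\overline{\mathcal R}=O(L^{-1/12})$ throughout this range. At its end $t\gg\ell$, so sound has had time to cross the buffer. The result is thus more than a statement about finite propagation speed.

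### C. Steady states

Let $P$ be stationary with $D(P\|\pi)<\infty$, and let $\sigma=\Sigma_t/t$. For two Andersen reservoirs exchanging a heat current $J$, Eq. (13) gives $\sigma=J(1/T_{\rm cold}-1/T_{\rm hot})$. From (14),

$$\int_0^\infty\mathcal E^{\rm vel}dx\le\frac{\sigma}{\nu}\quad\text{for (A)},\qquad\qquad\int_0^\infty\mathcal E\,dx\le\frac{\sigma}{\gamma}\quad\text{for (R)}.\tag{18}$$

These bounds contain no unknown constant. The first controls the bias of the outer velocities, which Ref. [3] gives as its example of a nonlinear effect. If no steady state is assumed, (14) bounds the corresponding time averages.

## V. Theoretical perspectives

**Nonlinearity and memory.** Theorems 1 and 2 hold for every reference state (3), so the reservoir parameters may be adjusted in time. Choose a $C^1$ partition of unity $\chi_r(q^1)$ with $\chi_r=1$ within $r_c$ of $\mathrm{Res}_r$. For $\vartheta=(\beta_r,\alpha_r)_r$, let $\pi_\vartheta$ have the profiles $\sum_r\beta_r\chi_r$ and $\sum_r\alpha_r\chi_r$. Let $O$ collect the observables $\sum_i\chi_r(q_i)e_i$ and $\sum_i\chi_r(q_i)$. Write $S$ for the Gibbs entropy.

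**Proposition 5.** *Let $P_0=\pi_{\vartheta(0)}$ evolve under (H), and suppose that $\pi_{\vartheta(t)}$ reproduces $\langle O\rangle_t$. Then, for every $\vartheta$,*

$$D(P_t\|\pi_\vartheta)=S(\pi_{\vartheta(t)})-S(\pi_{\vartheta(0)})+D(\pi_{\vartheta(t)}\|\pi_\vartheta).\tag{19}$$

*Proof.* The function $\log\pi_\vartheta$ is affine in $O$, so it has the same mean under $P_t$ and $\pi_{\vartheta(t)}$. Liouville's theorem gives $S(P_t)=S(P_0)$. Now insert both facts into $D(P_t\|\pi_\vartheta)=-S(P_t)-\langle\log\pi_\vartheta\rangle_t$. ∎

This is the Pythagorean identity used in the thermodynamics of finite baths [15]. The observables $O$ change only through currents inside $\Omega$, so $\vartheta(t)$ is a functional of the history of the $f_n$. Using it in (8) gives a closed nonlinear hierarchy with memory.

Among all choices of reservoir parameters, this one minimizes the relative entropy in Theorems 1 and 2. It improves on the linear model by exactly $D(\pi_{\vartheta(t)}\|\pi_{\vartheta(0)})$. What remains is the increase of thermodynamic entropy.

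**What is not proved.**

- The estimates bound the residual of the hierarchy, averaged over the boundary position. Bounding the distance between solutions would also require a stability estimate.
- The error $\mathcal E$ counts both directions of crossing. For the inflow alone, (15) gives only an upper bound.
- In an Andersen steady state, (18) controls velocities but not positions.
- The constants in (12) and (17) depend on the cross-section and are not evaluated numerically.
- The results concern the atomistic Universe, not the tracer region of AdResS.

For an isobaric start, Fourier's law suggests $\Sigma_t\lesssim\delta^2t/L$. If this holds, (16) extends the validity of the model to $t\ll L\ell/\delta^2$. We do not prove that growth law.

## VI. Conclusions

Additivity of reservoir actions was previously a closure hypothesis supported by selected simulations. For the equilibrium closure (7), its error now obeys an exact sum rule and a bound with the optimal exponent, at every density and temperature difference. The controlling quantity is the entropy produced per unit buffer width, which a simulation can measure. For times up to order $L^{3/4}$, no such measurement is needed.

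## Appendix A: Local energy estimates

Divide $U$ into slabs of width between $r_c$ and $2r_c$, called cells. Define

$$u_i=1+|p_i|^2+\sum_{j\neq i,\ r_{ij}<r_c}r_{ij}^{-12},\qquad W_k=\sum_{i\in\text{cell }k}u_i,\qquad \mathcal W=\sum_kW_k .$$

Any $n$ particles in one cell satisfy

$$\textstyle\sum_i u_i\ge cn^5.\tag{A1}$$

Indeed, for large $n$, cut the cell into at most $n/2$ boxes of diameter at most $Cn^{-1/3}$. At least $n/2$ particles share a box with another, and each of them has $u_i\ge cn^4$. For bounded $n$, use $u_i\ge1$.

Let $S$ now denote a set of cells and $\partial S$ the other cells adjacent to it, so that $|\partial S|\le2|S|$. Let $n_k$ count particles in cell $k$. If $Y$ lies in $S$, then (2) gives

$$B(X\cup Y)-B(X)\ge c\sum_{i\in Y}u_i-C\sum_{k\in S\cup\partial S}\big[n_k(Y)^2+n_k(X)^2\big],$$

with $u_i$ evaluated in $X\cup Y$. Absorbing $n_k(Y)^2$ by (A1), we find $\theta>0$ such that

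$$B(X\cup Y)-B(X)\ge2\theta\sum_{i\in Y}u_i-C|S|-C\sum_{k\in S\cup\partial S}n_k(X)^2.\tag{A2}$$

Write $X_x$ for the configuration in $\Omega_x$. Let $W_k^{\rm out}$ and $n_k^{\rm out}$ count only particles outside $\Omega_x$. Let $n_\partial$ be the number of inner particles within $4r_c$ of $\partial\Omega_x$.

**Lemma.** *For every $S$,*

$$\log E_\pi\, e^{\theta\sum_SW_k}\le C|S|,\tag{A3}$$

$$\log E_\pi\big[e^{\theta\sum_SW^{\rm out}_k}\,\big|\,X_x\big]\le C(|S|+n_\partial^2).\tag{A4}$$

*Proof.* We prove (A4). The same argument with no inner particles gives (A3). Only cells that meet the exterior of $\Omega_x$ need be counted.

Let $Y$ be the outer particles in $S$, and let $X$ be all other particles. Given $X$, the density of $Y$ is $e^{-[B(X\cup Y)-B(X)]}$ divided by a normalization. The normalization is at least $1$, the weight of the empty configuration. Since $\int e^{-\theta\sum|p_i|^2}dY\le e^{C|S|}$, Eq. (A2) gives

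$$E_\pi\big[e^{\theta\sum_SW_k^{\rm out}}\,\big|\,X\big]\le\exp\Big(C|S|+Cn_\partial^2+C\sum_{\partial S}(n_k^{\rm out})^2\Big).$$

Let $\Xi(S)$ be the left side of (A4). Taking all cells shows that $\Xi$ is finite. By (A1), $C(n_k^{\rm out})^2\le\frac\theta4W_k^{\rm out}+C'$. Jensen's inequality then gives

$$\Xi(S)\le C(|S|+n_\partial^2)+\tfrac14\Xi(\partial S).$$

The largest ratio $\kappa=\max_S\Xi(S)/(|S|+n_\partial^2)$ therefore satisfies $\kappa\le C+\kappa/2$. ∎

Expanding the product and using (A3), we obtain for $a\ge0$

$$E_\pi\prod_{k\in S}(1+ae^{\theta W_k})\le e^{Ca|S|}.\tag{A5}$$

Recall the entropy inequality $E_P\psi\le D(P\|\pi)+\log E_\pi e^\psi$. Apply it with (A3). Then apply it with (A5) and the bound $\exp(\frac\theta2W\mathbf 1_{W>K})\le1+e^{-\theta K/2}e^{\theta W}$. This gives

$$E_P\sum_SW_k\le C\big(D(P\|\pi)+|S|\big),\qquad
E_P\sum_SW_k\mathbf 1_{W_k>K}\le C\big(D(P\|\pi)+|S|e^{-\theta K/2}\big).\tag{A6}$$

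**Integrability along the dynamics.** By (2) and (A2), $c\mathcal W-CL_U\le H\le C\mathcal W$ and $|B|\le C\mathcal W$. Energy conservation thus makes the flow global, and the flow changes $\mathcal W+L_U$ by at most a constant factor.

Under (A), let $E_{\rm in}$ be the total kinetic energy of the momenta drawn up to time $t$. The energy never exceeds $H_0+E_{\rm in}$, and the kinetic energy removed is at most $H_0+E_{\rm in}+CL_U$. Hence

$$\sup_{s\le t}\Big(\mathcal W_s+\Big|\int_0^s\dot B\Big|\Big)\le C(\mathcal W_0+E_{\rm in}+L_U).\tag{A7}$$

Under (R), Eq. (A4) shows that each redraw multiplies the conditional mean of $\mathcal W+L_U$ by at most a constant. The number of redraws is Poisson distributed. In all cases, the left side of (A7) is therefore integrable.

## Appendix B: The exact hierarchy and the sum rule

Since $|\nabla d|=1$ almost everywhere in the reservoirs, $dy=dx\,dS\,dp$. Write $X_{<y}$ for the particles of smaller depth than $y$. The definition (4) gives

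$$\Big\langle\sum_{y\in\omega,\ d(y)>0}\psi(y,X_{<y})\Big\rangle=\Big\langle\int\psi(y,X_{<y})\,\lambda(y|X_{<y})\,dy\Big\rangle.\tag{B1}$$

### Step I: Derivation of Eq. (5)

Let $\phi$ be symmetric and $C^1$, with compact support in finitely many particle-number sectors and away from coinciding positions. Along a trajectory, $\phi(X_x)$ changes through the inner flow, the outer forces, the thermostat and boundary crossings.

Integrate this balance against a bounded weight $\chi(x)$. By the area formula, the crossings contribute

$$-\int_0^t\sum_{y\in\omega_s,\ d(y)>0}\chi(d(y))\,(p\cdot\vec n)\,[\phi(X_{<y}\cup y)-\phi(X_{<y})]\,ds .$$

By (B1), the mean of this expression is the second term of (6).

A pair at distance $r$ is separated by $\partial\Omega_x$ only for a set of $x$ of measure at most $r$. By (2), the outer forces integrated over $x$ are thus bounded by $C\mathcal W$, which is integrable. Conditioning on $X_x$ gives the first term of (6). As $\chi$ is arbitrary, (5) holds in time-integrated form for almost every $x$.

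### Step II: Proof of Theorem 1

Fix $X$ in $\Omega_a$ and classify the outer configurations by their shallowest particle. This gives

$$f^a(X)=f^b(X)+\int_{a<d(y)\le b}f^{d(y)}(X\cup y)\,dy .$$

So between the depths of consecutive particles, $\log f^x$ decreases at rate $\iint\lambda\,dp\,dS$. At the depth of a particle, $f^x$ is multiplied by $\lambda$. Almost surely none of these factors vanishes, and we obtain Jacod's formula with depth in the role of time:

$$f^b(X_b)=f^a(X_a)\prod_{y\in X_b\setminus X_a}\lambda(y|X_{<y})\ \exp\Big(-\int_{a<d(y)\le b}\lambda(y|X_{<y})\,dy\Big).\tag{B2}$$

The same formula holds for $\pi$ with $\lambda^\circ$. Divide the two formulas, take logarithms, average over $P$ and use (B1). The result is (11), provided the terms can be averaged separately. We check this next.

Let $N$ be the total particle number. By (A1) and (A6), $\langle N^5\rangle<\infty$. In particular, $\langle\int\lambda\,dy\rangle\le\langle N\rangle<\infty$.

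Between consecutive particles, $\int\lambda^\circ dy$ equals the decrease of $\sum_r\log Z_r$. By (A2), this sum lies between $0$ and $C(L_U+N^2)$. Hence $\int\lambda^\circ dy\le C(N+1)(L_U+N^2)$, which is integrable.

Finally, the negative part of $\lambda\log(\lambda/\lambda^\circ)$ is at most $\lambda^\circ$. ∎

## Appendix C: Proof of Theorem 2

We may assume $0<\epsilon<\infty$. An overline denotes the average over $x\in[0,\ell]$.

Let $S_x$ be the cells within $4r_c$ of $\partial\Omega_x$, and let $S=\bigcup_{x\le\ell}S_x$. Then $|S_x|\le C$ and $|S|\le C\ell$. Each cell belongs to $S_x$ for a set of $x$ of measure at most $C$. Theorem 1 and (A6) give

$$\overline{\mathcal E}\le\epsilon,\qquad \ell^{-1}E_P\sum_SW_k\le C(1+\epsilon).\tag{C1}$$

### Step I: Particle exchange

Put $h^2=\langle\iint(\sqrt\lambda-\sqrt{\lambda^\circ})^2\rangle$. The inequality $a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$ gives $h^2\le\mathcal E$. By Cauchy–Schwarz,

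$$\Big\langle\iint|p\cdot\vec n|\,|\lambda-\lambda^\circ|\Big\rangle\le h\,\Big\langle2\iint|p|^2(\lambda+\lambda^\circ)\Big\rangle^{1/2}.$$

The function $\lambda^\circ$ is Maxwellian in $p$, and $\lambda^\circ\le2\lambda+2(\sqrt\lambda-\sqrt{\lambda^\circ})^2$. The last average is therefore at most $C\langle\iint(1+|p|^2)\lambda\rangle+C\mathcal E$. By (B1) and (C1), its mean over $x$ is at most $C(1+\epsilon)$.

A second use of Cauchy–Schwarz bounds the exchange part of $\overline{\mathcal R}$ by $C\sqrt{\epsilon(1+\epsilon)}$.

### Step II: Mean forces

On configurations in $\Omega_{x+r_c}$, let $P_x$ be the marginal of $P$. Let $Q_x$ have the same marginal on $\Omega_x$ but the conditional law of $\pi$ outside it. By the chain rule and Theorem 1,

$$\eta:=D(P_x\|Q_x)=\int_x^{x+r_c}\mathcal E,\qquad\overline\eta\le r_c\epsilon,\qquad\int\big(\sqrt{P_x}-\sqrt{Q_x}\big)^2\le\eta .$$

Let $\Gamma_x$ be the sum of $|\nabla V|$ over the pairs separated by $\partial\Omega_x$. The force part of $\mathcal R(x)$ is at most $\int\Gamma_x|P_x-Q_x|$. We split this integral using the set $G=\{P_x>4Q_x\}$.

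*Outside $G$.* Here $|P_x-Q_x|\le3\sqrt{Q_x}\,|\sqrt{P_x}-\sqrt{Q_x}|$, so the contribution is at most $3(\eta\,E_{Q_x}\Gamma_x^2)^{1/2}$.

By (2), $\Gamma_x\le C(\sum_{S_x}W_k^{\rm out})^{13/12}$. Then (A4) and (A1) give

$$E_\pi[\Gamma_x^2\,|\,X_x]\le C(1+n_\partial^2)^{13/6}\le C(1+n_\partial^5),\qquad n_\partial^5\le C\sum_{S_x}W_k .$$

The law of $n_\partial$ is the same under $Q_x$ and $P$. By (C1), the averaged contribution is at most $C\sqrt{\epsilon(1+\epsilon)}$.

*On $G$.* Here $|P_x-Q_x|\le P_x\le4(\sqrt{P_x}-\sqrt{Q_x})^2$, so $P(G)\le4\eta$.

Let $\Gamma_{x,k}$ collect the pairs whose inner particle lies in cell $k$. Then $\Gamma_{x,k}\le CW_k^{13/12}$. As in Step I of Appendix B, $\int\Gamma_{x,k}\,dx\le CW_k$. Separating the cells with $W_k\le K$ from the rest and using (A6),

$$\overline{E_P[\Gamma_x\mathbf 1_G]}\le CK^{13/12}\,\overline\eta+\frac C\ell E_P\sum_SW_k\mathbf 1_{W_k>K}\le C\big(K^{13/12}\epsilon+\epsilon+e^{-\theta K/2}\big).$$

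With $K=(2/\theta)\log(2+1/\epsilon)$, this is at most $C(\sqrt\epsilon+\epsilon)$. Adding the three contributions proves (12). ∎

## Appendix D: Balance and growth of the entropy

### Proof of Theorem 3

The Hamiltonian flow preserves $d\omega$. It therefore changes $D(P\|\pi)$ by exactly the mean change of $B$. This proves the case (H).

Each thermostat event applies a kernel $\mathsf G$ that redraws some variables from their conditional law under $\pi$. The chain rule gives

$$D(P\|\pi)=D(P\mathsf G\|\pi)+D(P\|P\mathsf G).$$

For (R) there is one kernel and one Poisson clock. For (A), fix the conserved number $N$, label the particles, and use one kernel and one clock for each particle.

Condition on the clocks, and write $\hat P_s$ for the conditional state. Adding the changes along the flow and at the jumps gives

$$D(\hat P_t\|\pi)+\sum_{\text{events }(s,\mathsf G)}D(\hat P_{s-}\|\hat P_{s-}\mathsf G)=D(P_0\|\pi)+E\Big[\int_0^t\dot B\,ds\ \Big|\ \text{clocks}\Big].$$

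The state $\hat P_{s-}$ depends only on earlier events. Averaging over the clocks thus turns the sum into a time integral weighted by the rates. Joint convexity of $D$ yields (14), with $\Theta$ replaced by $\gamma D(P\|P\mathsf G)$ or by $\nu\sum_iD(P\|P\mathsf G_i)$.

For (R), $D(P\|P\mathsf G)=\int_0^\infty\mathcal E\,dx$ by Theorem 1. For (A), averaging over $N$ turns the sum over particles into

$$\sum_r\iint_{q\in\mathrm{Res}_r}P(\omega\cup y)\log\frac{P(\omega\cup y)}{M_r(p)\int P(\omega\cup(q,p'))\,dp'}\,dy\,d\omega .$$

Integrate out the particles deeper than $y$. By the log-sum inequality, this expression is at least $\int_0^\infty\mathcal E^{\rm vel}dx$. ∎

### Proof of Theorem 4

Assume $t>0$. Put $\Lambda=\sqrt L$ and $K=6\Lambda/\theta$.

**Step I: The truncated current.** Differentiating (3) gives $\dot B=\sum_i\xi_i$, where

$$\xi_i=[\beta'(q_i)e_i-\alpha'(q_i)]\,p_i^1-\tfrac12\sum_{j\ne i}[\beta(q_i)-\beta(q_j)]\,\nabla V(q_i-q_j)\cdot p_i .$$

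The term $\xi_i$ is odd in $p_i$, independent of the other momenta, and zero unless $q_i\in\Omega$. Since $|\beta(q_i)-\beta(q_j)|\le g\,r_{ij}$, Eq. (2) gives $|\xi_i|\le Cg\,u_i^{3/2}$.

Let $\zeta_k$ be the sum of $\xi_i$ over cell $k$. Then $|\zeta_k|\le CgW_k^{3/2}$, and at most $CL$ cells contribute. Define $j=\sum_k\zeta_k\mathbf 1_{W_k\le K}$.

Reversing the momenta in one cell preserves $\pi$ and all the $W_k$, and flips only that cell's $\zeta_k$. Hence

$$E_\pi e^{aj}=E_\pi\prod_k\cosh\big(a\zeta_k\mathbf 1_{W_k\le K}\big).$$

For $0\le a\le6t$ we have $ag\sqrt K\le6c\sqrt{6/\theta}$. If the constant $c$ in the theorem is small, each argument of $\cosh$ is then at most $\theta W_k/2$ in modulus. Since $\cosh z\le1+z^2e^{|z|}$, each factor is at most $1+Ca^2g^2e^{\theta W_k}$. By (A5) and (A3),

$$E_\pi e^{aj}\le e^{C_1Lg^2a^2},\qquad E_\pi|\dot B-j|\le CgLe^{-3\Lambda}.\tag{D1}$$

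Decrease $c$ further so that $36C_1Lg^2t^2\le\Lambda$.

**Step II: A stopping argument.** Let $\hat\Sigma_s=\int_0^s\dot B$ along a trajectory, and let $\tau$ be the first time at which $\hat\Sigma_s=\Lambda$. For every $\psi\ge0$,

$$E\big[\psi(\omega_s)e^{-\hat\Sigma_s}\big]=E_\pi\psi .$$

On a flow interval this is Liouville's theorem. The Andersen kernels preserve $\pi$, so it extends to (A) by conditioning on $N$ and the clocks. Consequently,

$$E[\psi(\omega_s)\mathbf 1_{s\le\tau}]\le e^\Lambda E_\pi\psi .$$

Take $\psi=(j-\Lambda/2t)_++|\dot B-j|$. Use $z_+\le e^{6tz}/6t$ and (D1) with $a=6t$. This gives

$$t\,E_\pi\psi\le\tfrac16e^{-2\Lambda}+CL^{3/4}e^{-3\Lambda}\le Ce^{-2\Lambda}.$$

We have $\dot B\le\Lambda/2t+\psi$. So the event $\tau\le t$ forces $\int_0^\tau\psi\,ds\ge\Lambda/2$. Therefore

$$E\int_0^{\min(t,\tau)}\psi\,ds\le Ce^{-\Lambda},\qquad\Pr(\tau\le t)\le Ce^{-\Lambda}.\tag{D2}$$

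**Step III: Closing the estimate.** For $t'\le t$,

$$\hat\Sigma_{t'}\le\int_0^{t'}j\,ds+\int_0^{\min(t,\tau)}\psi\,ds+\mathbf 1_{\tau\le t}\big(|\hat\Sigma_{t'}|+t\sup|j|\big).$$

Here $t\sup|j|\le CtgLK^{3/2}\le CL^{3/2}$. Given $N$, the number of redrawn momenta is dominated by a Poisson variable of mean $\nu tN$. Hence (A7) and (A3) give $(E\hat\Sigma_{t'}^2)^{1/2}\le CL_U(1+\nu t)$. By (D2) and Cauchy–Schwarz,

$$\Sigma_{t'}\le\int_0^{t'}E_{P_s}j\,ds+b,\qquad b=CL_U(1+\nu t)e^{-\Lambda/2}.$$

The entropy inequality, (D1) with $a=t$, and Theorem 3 give

$$E_{P_s}j\le\big(\Sigma_s+C_1Lg^2t^2\big)/t .$$

Gronwall's lemma now yields $\Sigma_t\le e\,(C_1Lg^2t^2+b)$, which is (17). ∎

## References

1. P. G. Bergmann and J. L. Lebowitz, Phys. Rev. **99**, 578 (1955).
2. L. Delle Site and R. Klein, J. Math. Phys. **61**, 083102 (2020).
3. R. Klein, R. Ebrahimi Viand, F. Höfling and L. Delle Site, arXiv:2009.13414.
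4. R. Ebrahimi Viand, F. Höfling, R. Klein and L. Delle Site, J. Chem. Phys. **153**, 101102 (2020).
5. R. Klein and L. Delle Site, J. Phys. A **55**, 155002 (2022).
6. M. J. del Razo and L. Delle Site, SciPost Phys. **18**, 001 (2025).
7. J. F. Hille and R. Klein, arXiv:2607.24574.
8. M. Esposito, K. Lindenberg and C. Van den Broeck, New J. Phys. **12**, 013013 (2010); K. Ptaszyński and M. Esposito, arXiv:1905.03804.
9. H. J. D. Miller and J. Anders, Phys. Rev. E **95**, 062123 (2017); P. Strasberg and M. Esposito, Phys. Rev. E **95**, 062101 (2017).
10. J. Jacod, Z. Wahrscheinlichkeitstheorie verw. Gebiete **31**, 235 (1975).
11. R. L. Dobrushin, Theor. Math. Phys. **4**, 705 (1970); D. Ruelle, Commun. Math. Phys. **18**, 127 (1970).
12. H.-T. Yau, Lett. Math. Phys. **22**, 63 (1991); S. Olla, S. R. S. Varadhan and H.-T. Yau, Commun. Math. Phys. **155**, 523 (1993).
13. G. E. Crooks, Phys. Rev. E **61**, 2361 (2000).
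14. A. Purkayastha, G. Guarnieri, S. Campbell, J. Prior and J. Goold, Phys. Rev. B **104**, 045417 (2021).
15. I. Csiszár, Ann. Probab. **3**, 146 (1975); P. Strasberg, M. G. Díaz and A. Riera-Campeny, Phys. Rev. E **104**, L022103 (2021).
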